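\documentclass[a4paper,10pt]{amsproc}

\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{booktabs}

\title{Erd\H{o}s-Ko-Rado Sets and Cross-Intersecting Erd\H{o}s-Ko-Rado Sets in Hermitian Polar Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\scrL}{\mathcal{L}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{satz}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\begin{abstract}
Let $Y$ and $Z$ be sets of generators of $H(2d-1,q^2)$ such that no element of $Y$ is disjoint from an element of $Z$. For every $d\geq 3$ and every prime power $q$ we determine the maximum of $|Y|\cdot|Z|$ and all pairs which attain it. This confirms a conjecture of Ihringer and completes his classification for finite classical polar spaces. In particular, for $d\geq 5$ a largest Erd\H{o}s-Ko-Rado set of $H(2d-1,q^2)$ consists of all generators on a point. This settles the case left open by Pepe, Storme, and Vanhove.
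\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s, Ko, and Rado \cite{EKR} proved that for $n\geq 2k$ a family of pairwise intersecting $k$-subsets of an $n$-set has at most $\binom{n-1}{k-1}$ members. By analogy, a set of pairwise non-disjoint generators of a polar space is called an \emph{EKR set}. After earlier bounds by Stanton \cite{Stanton}, the largest EKR sets were classified by Pepe, Storme, and Vanhove \cite{PSV} in every finite classical polar space other than $H(2d-1,q^2)$ with $d\geq5$ odd. For that case Ihringer and Metsch \cite{IM} gave a linear programming bound. The strongest bound that we know of is the following improvement.

\begin{satz}[Metsch \cite{Metsch}]
An EKR set $Y$ of $H(2d-1,q^2)$, $d\geq 5$ odd, satisfies
\[
 |Y|\leq \left((q^2+q+1)q^{2d-3}+1\right)\prod_{\substack{1\leq i\leq d-1\\ 2i\neq d\pm1}}(q^{2i-1}+1).
\]
\end{satz}

This has order $q^{(d-1)^2+1}$, while the number of generators on a point has order $q^{(d-1)^2}$.

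A pair $(Y,Z)$ of sets of generators is a \emph{cross-intersecting EKR set} if $y\cap z\neq 0$ whenever $y\in Y$ and $z\in Z$. Ihringer \cite{Ihringer} classified the pairs which maximize $|Y|\cdot|Z|$ in all finite classical polar spaces other than $H(2d-1,q^2)$, $d\geq3$. For these spaces he bounded $\sqrt{|Y|\cdot|Z|}$ by a quantity of order $q^{(d-1)^2+1}$, and he conjectured that the examples in the next theorem are the largest ones. We prove this conjecture. Write $B_r(G)$ for the set of generators which meet a generator $G$ in codimension at most $r$, and put
\begin{align*}
 M_3&=(q^5+q^3+q+1)^2,\\
 M_4&=(q^7+q^5+q^3+q+1)(q^{12}+q^{10}+2q^8+q^7+q^6+q^5+q^4+q^3+q+1),\\
 M_d&=\prod_{i=1}^{d-1}(q^{2i-1}+1)^2\qquad\text{for } d\geq5.
\end{align*}

\begin{satz}\label{thm_main}
Let $q$ be a prime power and $d\geq3$. Every cross-intersecting EKR set $(Y,Z)$ of $H(2d-1,q^2)$ satisfies $|Y|\cdot|Z|\leq M_d$. Equality holds exactly in the following cases.
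\begin{enumerate}[(a)]
 \item $d=3$ and $Y=Z=B_1(G)$ for a generator $G$.
 \item $d=4$ and $\{Y,Z\}=\{B_1(G),B_2(G)\}$ for a generator $G$.
 \item $d\geq5$ and $Y=Z$ is the set of all generators on a point.
\end{enumerate}
\end{satz}

Taking $Y=Z$ gives the following, which is new for odd $d$.

\begin{cor}\label{cor_ekr}
For $d\geq5$, an EKR set of $H(2d-1,q^2)$ has at most $\prod_{i=1}^{d-1}(q^{2i-1}+1)$ elements. Equality holds only for the set of all generators on a point.
\end{cor}

The proof is an induction on $d$. It starts from an observation in the introduction of \cite{Ihringer}: projection from a point yields cross-intersecting EKR sets of rank $d-1$. Ihringer also suggested there that $H(7,q^2)$ should be solved before $H(9,q^2)$, and we proceed in this order. The main new ingredient is a bound on the product of two fibres of the projection (Lemma \ref{lem_proj}(c)). Together with the eigenvalues of the graph on the \emph{points} of the polar space, it yields a point which lies on many elements of both $Y$ and $Z$.

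\section{Hermitian Polar Spaces \& Projections}

All dimensions are vector space dimensions. We write $[d]=(q^{2d}-1)/(q^2-1)$. The following facts can be found in \cite[Sec.~9.4]{BCN}. The polar space $H(2d-1,q^2)$ has
\[
 \nu=[d](q^{2d-1}+1)\ \text{ points and }\ n_d=\prod_{i=1}^d(q^{2i-1}+1)\ \text{ generators.}
\]
The function $\partial(x,y)=d-\dim(x\cap y)$ is a metric on the generators, and generators at distance $1$ are called \emph{neighbours}. Distinct generators $x,y$ satisfy $|B_1(x)\cap B_1(y)|\leq q^2+1$. Each generator is disjoint from $q^{d^2}$ generators, and
\begin{align}
 \frac{q^{d^2}}{n_d}=\prod_{i=1}^d(1+q^{1-2i})^{-1}\geq 1-\sum_{i=1}^d q^{1-2i}>\frac13.\label{eq_third}
\end{align}
The generators on a point $P$ are identified with the generators of the \emph{quotient} $P^\perp/P$, which is an $H(2d-3,q^2)$. For a generator $y$ not on $P$ we put $\pi_P(y)=\langle P,P^\perp\cap y\rangle$.

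We use the standard description of generators by Hermitian forms. Let $\bbF=\bbF_{q^2}$, and let $u^*$ be the conjugate transpose of $u$. Given a generator $G$, we can choose \emph{coordinates at $G$}: the vector space is $\bbF^d\oplus\bbF^d$, the form is a scalar multiple of $((u,v),(u',v'))\mapsto u^*v'-v^*u'$, and $G=0\oplus\bbF^d$. For a subspace $U\subseteq\bbF^d$ and a Hermitian form $D$ on $U$, let
\[
 g(U,D)=\{(u,v): u\in U,\ w^*v=D(w,u)\text{ for all }w\in U\}.
\]
A point $P=\langle(0,v)\rangle$ of $G$ corresponds to the hyperplane $W_P=\{w:w^*v=0\}$ of $\bbF^d$.

\begin{lemma}\label{lem_coord}
\begin{enumerate}[(a)]
 \item The map $g$ is a bijection onto the set of generators, and $\partial(G,g(U,D))=\dim U$.
 \item The generators $g(U,D)$ and $g(W,E)$ are disjoint if and only if $U+W=\bbF^d$ and $D-E$ is non-degenerate on $U\cap W$.
 \item A point $P$ of $G$ lies on $g(U,D)$ if and only if $U\subseteq W_P$. Otherwise $\pi_P(g(U,D))=g(U\cap W_P,D|_{U\cap W_P})$.
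\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $g(U,D)$ is totally isotropic of dimension $d$. Conversely, let $U$ be the image of a generator $y$ in the first summand. Since $y$ is totally isotropic, the rule $D(w,u)=w^*v$ for $(u,v)\in y$ defines a Hermitian form on $U$, and $y=g(U,D)$. This gives (a).

Two generators $g(U,D)$ and $g(W,E)$ share a non-zero vector $(0,v)$ if and only if $U+W\neq\bbF^d$. They share a vector with first entry $u$ if and only if $u\in U\cap W$ and $D(\cdot,u)$, $E(\cdot,u)$ agree on $U\cap W$. This gives (b). Part (c) is immediate from the definition of $g$.
\end{proof}

In particular, a neighbour $g(\phi,D)$ of $G$ meets $g(W,E)$ with $\dim W=d-1$ exactly if $\phi\subseteq W$. It meets $g(\bbF^d,E)$ exactly if $D=E|_\phi$.

For a set $Y$ of generators and a point $P$, let $Y_P$ be the set of elements of $Y$ on $P$, and let $Y^P=\pi_P(Y\setminus Y_P)$. The \emph{fibre} of $x\in Y^P$ is $F_Y(x)=\{y\in Y\setminus Y_P:\pi_P(y)=x\}$.

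\begin{lemma}\label{lem_proj}
Let $(Y,Z)$ be a cross-intersecting EKR set, $P$ a point, and $x\in Y^P$.
\begin{enumerate}[(a)]
 \item The pairs $(Y_P,Z^P)$ and $(Z_P,Y^P)$ are cross-intersecting EKR sets of the quotient.
 \item We have $|F_Y(x)|\leq q^{2d-1}$. If $Z\not\subseteq B_{d-2}(x)$, then $|F_Y(x)|\leq q^{2d-2}$.
 \item If $x'\in Z^P$ and $x\cap x'=P$, then $|F_Y(x)|\cdot|F_Z(x')|\leq q^{2d-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $y\in Y_P$ and $z\in Z\setminus Z_P$, then $y\cap z\subseteq\pi_P(z)$ contains a point other than $P$. This gives (a).

Take coordinates at $x$ and put $W=W_P$. The elements of $F_Y(x)$ have the form $g(\phi,D)$ with $\dim\phi=1$ and $\phi\not\subseteq W$. There are $q^{2d-2}$ choices for $\phi$ and $q$ choices for $D$. An element of $Z$ at distance $d$ from $x$ determines $D$ in terms of $\phi$. An element at distance $d-1$ leaves at most $q^{2d-4}$ choices for $\phi$. This gives (b).

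In (c) we have $x'=g(W,E_0)$ for some $E_0$. Fix $u\in\bbF^d\setminus W$. Identify $g(\langle u+w\rangle,D)\in F_Y(x)$, where $w\in W$, with the pair $(w,c)\in W\times\bbF_q$, where $c=D(u+w,u+w)-E_0(w,w)$. The elements of $F_Z(x')$ have the form $g(\bbF^d,E)$ with $E|_W=E_0$. Such an element is determined by the $\bbF_q$-affine function
\[
 W\to\bbF_q,\qquad w\mapsto E(u,u)+E(u,w)+E(w,u),
\]
and it meets $(w,c)$ exactly if this function has the value $c$ at $w$.

Let $i$ be the dimension of the $\bbF_q$-affine span of the vectors $w$ which occur in $F_Y(x)$. As $F_Z(x')$ is not empty, $w$ determines $c$, so $|F_Y(x)|\leq q^i$. All functions in $F_Z(x')$ agree on the span, and $\dim_{\bbF_q}W=2d-2$. Hence $|F_Z(x')|\leq q^{2d-2-i}$.
\end{proof}

A cross-intersecting EKR set is \emph{maximal} if neither of its two sets can be enlarged. The maximal ones of $H(3,q^2)$ are listed in \cite{Ihringer}. We need the following consequence of that list.

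\begin{lemma}[\cite{Ihringer}]\label{lem_rank2}
Let $(Y,Z)$ be a cross-intersecting EKR set of $H(3,q^2)$. If $|Z|\geq1$, then $|Y|\leq q^3+q+1$. If $|Z|\geq2$, then $|Y|\leq q^2+1$. If $|Z|\geq3$, then $|Y|\leq q+1$.
\end{lemma}

\section{The Association Schemes on Generators and Points}

Let $A_i$ be the adjacency matrix of the relation $\partial(x,y)=i$ on the generators. These matrices have common eigenspaces $V_0=\langle\mathbf 1\rangle,V_1,\ldots,V_d$, where $\mathbf 1$ is the all-one vector. On $V_r$ the eigenvalues of $A_1$ and $A_d$ are
\[
 q[d-r]-[r]\qquad\text{and}\qquad(-1)^rq^{(d-r)^2+r(r-1)},
\]
respectively. Moreover, $A_1A_d=q^{2d-1}A_{d-1}+(q-1)[d]A_d$. See \cite[Sec.~9.4]{BCN} and \cite[Theorem 4.3.6]{Vanhove}.

Let $N$ be the adjacency matrix of the graph on the $\nu$ points in which $P$ and $Q$ are adjacent if $Q\not\subseteq P^\perp$. This graph is strongly regular with valency $q^{4d-3}$, and its other eigenvalues are $q^{2d-3}$ and $-q^{2d-2}$. See \cite[Ch.~2]{BVM}.

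\section{An Algebraic Bound}\label{sec_bound}

We use the expander mixing lemma, which goes back to Haemers (see \cite{Haemers}), in the following form. Let $C$ be a real symmetric $n\times n$ matrix with $C\mathbf 1=k\mathbf 1$, and suppose that its eigenvalues on $\mathbf 1^\perp$ have absolute value at most $\lambda$. Then $C-\frac{k+\lambda}{n}\mathbf 1\mathbf 1^T$ has operator norm $\lambda$. So all real vectors $u,v$ satisfy
\begin{align}
 u^TCv\geq\frac{k+\lambda}{n}(\mathbf 1^Tu)(\mathbf 1^Tv)-\lambda\|u\|\,\|v\|.\label{eq_mix}
\end{align}

Let $(Y,Z)$ be a cross-intersecting EKR set with $T=|Y|\cdot|Z|>0$. For a point $P$ define
\[
 \alpha(P)=|Y_P|\cdot|Z_P|,\qquad \beta(P)=|\{(y,z)\in Y\times Z:y\cap z=P\}|,\qquad \gamma(P)=|Y^P|\cdot|Z^P|.
\]
Note that $\beta(P)\leq\alpha(P)$. Put $a=\sum_P\alpha(P)$, $b=\sum_P\beta(P)$, and $\rho=b/T$. Thus $\rho$ is the proportion of pairs $(y,z)$ which meet in exactly one point. Every other pair has at least $q^2+1$ common points, so
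\begin{align}
 a\geq\left(1+q^2(1-\rho)\right)T.\label{eq_a}
\end{align}

\begin{lemma}\label{lem_rho}
If $T\geq n_{d-1}^2$, then $\rho\geq q^{(d-1)^2}/n_{d-1}$ and $ab\geq T^2$.
\end{lemma}
\begin{proof}
Let $C=(A_1+[d]I)A_d=q^{2d-1}A_{d-1}+q[d]A_d$. The characteristic vectors of $Y$ and $Z$ satisfy $\chi_Y^TC\chi_Z=q^{2d-1}b$. The eigenvalue of $C$ on $V_r$ is $(-1)^r\mu_r$, where
\[
 \mu_r=(q^{2r}+q)[d-r]\,q^{(d-r)^2+r(r-1)}.
\]
We have $\mu_d=0$. For $1\leq r\leq d-1$ we have $(q^{2r}+q)[d-r]\leq(q^2+q)[d-1]$ and $(d-r)^2+r(r-1)\leq(d-1)^2$, so $\mu_r\leq\mu_1$. Now \eqref{eq_mix} and $\sqrt T\leq T/n_{d-1}$ give
\[
 q^{2d-1}b\geq\frac{\mu_0+\mu_1}{n_d}T-\mu_1\sqrt T\geq\frac{\mu_0-q^{2d-1}\mu_1}{n_d}T=\frac{q^{d^2}}{n_{d-1}}T.
\]
The last step uses $(q+1)([d]-q[d-1])=q^{2d-1}+1$. This is the first claim. By \eqref{eq_third} we get $\rho>q^{-2}$, and then \eqref{eq_a} gives $ab/T^2\geq1+(1-\rho)(q^2\rho-1)\geq1$.
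\end{proof}

\begin{prop}\label{prop_key}
We have
\[
 \frac{ab}{[d]}\leq\|\alpha\|\,\|\beta\|+\sum_P\alpha(P)\gamma(P).
\]
\end{prop}
\begin{proof}
Fix a point $P=\langle p\rangle$. The entry $(N\beta)(P)$ counts the pairs $(y,z)\in Y\times Z$ for which $y\cap z$ is a point $Q\not\subseteq P^\perp$. For such a pair, $P$ lies on neither $y$ nor $z$.

We claim that $\pi_P(y)\cap\pi_P(z)=P$. Suppose that $u+cp=u'+c'p$ with $u\in y\cap P^\perp$ and $u'\in z\cap P^\perp$. The point $Q$ is orthogonal to $u$ and $u'$, but not to $p$. Hence $c=c'$ and $u=u'\in Q\cap P^\perp=0$. This proves the claim.

By Lemma \ref{lem_proj}(c), each element of $Y^P\times Z^P$ is the projection of at most $q^{2d-2}$ such pairs. So $(N\beta)(P)\leq q^{2d-2}\gamma(P)$. As $(q^{4d-3}+q^{2d-2})/\nu=q^{2d-2}/[d]$, inequality \eqref{eq_mix} yields
\[
 q^{2d-2}\sum_P\alpha(P)\gamma(P)\geq\alpha^TN\beta\geq q^{2d-2}\left(\frac{ab}{[d]}-\|\alpha\|\,\|\beta\|\right).\qedhere
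\]
\end{proof}

\section{Cross-intersecting EKR Sets of Maximum Size}

The pairs in Theorem \ref{thm_main} are cross-intersecting; for (a) and (b) this is the triangle inequality. By Lemma \ref{lem_coord}(a) their product is $M_d$. It remains to show that every other pair has a smaller product.

\subsection{The Polar Space $H(5,q^2)$}

For the step to rank $4$ we need to know how $|Y|$ and $|Z|$ restrict each other in rank $3$. Define an increasing sequence $s_{-5},\ldots,s_5$ by the following table, in which $n_2=q^4+q^3+q+1$. Each bound in the last column follows from its case $q=3$.

\begin{center}
\begin{tabular}{rlrl}\toprule
$i$ & $s_i$ & $q=2$ & upper bound for $q\geq3$\\\midrule
$-5$ & $1$ & $1$ & $1$\\
$-4$ & $2$ & $2$ & $2$\\
$-3$ & $q+1$ & $3$ & $4q/3$\\
$-2$ & $2q^2$ & $8$ & $2q^2$\\
$-1$ & $[3]=q^4+q^2+1$ & $21$ & $1.13q^4$\\
$0$ & $q^5+q^3+q+1$ & $43$ & $1.13q^5$\\
$1$ & $(q+1)[3]$ & $63$ & $1.5q^5$\\
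$2$ & $q^6+n_2$ & $91$ & $1.17q^6$\\
$3$ & $q^6+q^5+n_2$ & $123$ & $1.5q^6$\\
$4$ & $q^7+q^5+n_2$ & $187$ & $1.17q^7$\\
$5$ & $q^8+q^6+q^5+n_2$ & $379$ & $1.17q^8$\\\bottomrule
\end{tabular}
\end{center}

Put $\tau_i=s_is_{-i}$. For $q=2$ the numbers $\tau_0,\ldots,\tau_5$ are $1849$, $1323$, $728$, $369$, $374$, $379$. For $q\geq3$ we have
\begin{align}
 \tau_0\leq1.28q^{10},\quad\tau_1\leq1.7q^9,\quad\tau_2\leq2.34q^8,\quad\tau_3,\tau_4,\tau_5\leq1.17q^8.\label{eq_tau}
\end{align}
In both cases $\tau_i<\tau_0=M_3$ for $i\neq0$. So the next proposition implies Theorem \ref{thm_main} for $d=3$.

\begin{prop}\label{prop_rank3}
Let $(Y,Z)$ be a cross-intersecting EKR set of $H(5,q^2)$ with $Y,Z\neq\emptyset$. Then there is an $i\in\{-5,\ldots,5\}$ with $|Y|\leq s_i$ and $|Z|\leq s_{-i}$. If $|Y|=|Z|=s_0$, then $Y=Z=B_1(G)$ for some generator $G$.
\end{prop}

We prepare the proof with a lemma.

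\begin{lemma}\label{lem_forms}
Let $\Phi$ be a set of $1$-dimensional subspaces which spans $\bbF^3$. The number of Hermitian forms on $\bbF^3$ with prescribed restrictions to the elements of $\Phi$ is at most $q^6$. It is at most $q^5$ if $|\Phi|\geq4$, and at most $q^4$ if $|\Phi|>q+2$.
\end{lemma}
\begin{proof}
The number is $0$ or $q^{9-r}$, where $r$ is the dimension of the $\bbF_q$-span of the matrices $uu^*$ with $\langle u\rangle\in\Phi$. We may assume that $\Phi$ contains the three coordinate axes. Then $r-3$ is the dimension of the span of the off-diagonal parts of these matrices. For any further element $\langle u\rangle$, scale $u$ so that its first non-zero entry is $1$. The off-diagonal part of $uu^*$ is then non-zero and determines $u$. Hence $|\Phi|\geq4$ implies $r\geq4$, and $r=4$ implies $|\Phi|\leq3+(q-1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_rank3}]
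We may assume that $(Y,Z)$ is maximal and that $|Y|\geq|Z|$. If $|Y|<s_0$, take $i=0$. So let $|Y|\geq s_0$. It suffices to show that $Y=Z=B_1(G)$ for some $G$, or that some $i\geq1$ works. We use Lemma \ref{lem_proj}(a) and Lemma \ref{lem_rank2} without further mention.

For a generator $G$, let $Z(G)$ be the set of its neighbours in $Z$. Call $G$ \emph{spanning} if no point of $G$ lies on all elements of $Z(G)$. In coordinates at $G$, this means that $\Phi=\{\phi:g(\phi,D)\in Z(G)\text{ for some }D\}$ spans $\bbF^3$.

Suppose that $G$ is spanning. By Lemma \ref{lem_coord}(b), no element of $Y$ has distance $2$ from $G$. So $G\in Z$ implies $Y\subseteq B_1(G)$. If $G\notin Z$, then by maximality some element of $Y$ is disjoint from $G$. In that case $|Z(G)|=|\Phi|\leq[3]$, and Lemma \ref{lem_forms} gives
\begin{align}
 |Y\setminus B_1(G)|\leq\begin{cases}q^6&\text{if }|Z(G)|=3,\\ q^5&\text{if }4\leq|Z(G)|\leq q+2,\\ q^4&\text{if }|Z(G)|>q+2.\end{cases}\label{eq_span}
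\end{align}

\smallskip\noindent\emph{Case 1: $Z=Z_P$ for some point $P$.} Here $|Y|\leq n_2+q^5|Y^P|$. So $Y^P\neq\emptyset$, and $|Z|\leq q^3+q+1\leq s_{-1}$. Consider the five ranges
\[
 |Z|=1,\quad |Z|=2,\quad 3\leq|Z|\leq q+1,\quad q+1<|Z|\leq q^2+1,\quad |Z|>q^2+1.
\]
In these ranges $|Y^P|$ is at most $q^3+q+1$, $q^2+1$, $q+1$, $2$, $1$, respectively. So $i=5,4,3,2,1$ works, respectively.

\smallskip\noindent\emph{Case 2: Case 1 does not occur, and $Z\subseteq B_1(G)$ for some $G$.} Then $G$ is spanning. If $G\in Z$, then $Y=Z=B_1(G)$ by maximality. Otherwise $Z=Z(G)$ and $|Y|\leq s_0+|Y\setminus B_1(G)|$. In the three cases of \eqref{eq_span}, $i=3,2,1$ works, respectively.

\smallskip\noindent\emph{Case 3: neither of the above occurs.} For every point $P$ we have $Z^P\neq\emptyset$, and Lemma \ref{lem_proj}(b) gives
\begin{align}
 |Y|\leq q^3+q+1+q^4|Y^P|.\label{eq_case3}
\end{align}
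Hence $|Y^P|\geq q\geq2$ and $|Z_P|\leq q^2+1$. If $|Y|>s_1$, then even $|Y^P|>q+1$ and $|Z_P|\leq2$.

Let $G$ be any generator. Some element of $Z$ has distance $2$ or $3$ from $G$. It meets $q^3+q+1$ or $[3]$ elements of $B_1(G)$, respectively, so $|Y\cap B_1(G)|\leq[3]$. If $G$ is spanning, it follows that $G\notin Z$. Then \eqref{eq_span} and $[3]+q^4<s_0$ give $|Z(G)|\leq q+2$. Since $[3]+q^5\leq s_1$, we even have $|Z(G)|=3$ if $|Y|>s_1$. If $G$ is not spanning, then $Z(G)\subseteq Z_P$ for some $P$. Consequently, every fibre of $Z$ has at most $q^2+1$ elements, and at most $3$ elements if $|Y|>s_1$.

Fix $z\in Z$. Some point $Q$ of $z$ satisfies $|Y_Q|\geq|Y|/[3]>2$. Thus $|Z^Q|\leq q+1$ and
\[
 |Z|\leq(q^2+1)+(q+1)(q^2+1)\leq s_{-1}.
\]
So $i=1$ works if $|Y|\leq s_1$.

Now let $|Y|>s_1$. Then $|Y_Q|>q+1$, so $|Z^Q|\leq2$ and $|Z|\leq2+2\cdot3\leq s_{-2}$. If two elements of $Z$ share a point $P$, then $|Y^P|\leq q^2+1$. In this case \eqref{eq_case3} gives $|Y|\leq s_2$, and $i=2$ works.

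Otherwise the elements of $Z$ are pairwise disjoint. Two planes in the same fibre always meet, so $|Z^P|=|Z|-1$ for every point $P$ of $z$. Hence $|Z|\in\{2,3\}$. If $|Z|=3$, then $|Y|\leq[3](q^2+1)\leq s_3$, and $i=3$ works. If $|Z|=2$, write $Z=\{z,g(\bbF^3,E)\}$ in coordinates at $z$. The elements of $Y$ have the form $g(U,D)$ with $\dim U\in\{1,2\}$ and $D-E$ degenerate on $U$. A $2$-space carries $q^3-q^2+q$ degenerate Hermitian forms. So $|Y|\leq[3](q^3-q^2+q+1)\leq q^3[3]\leq s_4$, and $i=4$ works.
\end{proof}

\subsection{The Polar Space $H(7,q^2)$}

In this subsection $(Y,Z)$ is a cross-intersecting EKR set of $H(7,q^2)$ for which $T=|Y|\cdot|Z|$ is as large as possible. So $(Y,Z)$ is maximal, and
\[
 T\geq M_4=(s_0+q^7)(s_5+q^7s_0)>q^{19}.
\]
For $q=2$ we have $M_4=1005993$. Further, $n_3=q^9+s_5$ equals $891$ for $q=2$ and is at most $1.39q^9$ for $q\geq3$. Hence $T>n_3^2$.

\begin{lemma}\label{lem_nonempty}
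For every point $P$, the sets $Y^P$ and $Z^P$ are not empty.
\end{lemma}
\begin{proof}
Suppose that $Z=Z_P$. As $T>n_3^2$, we have $Y^P\neq\emptyset$. Proposition \ref{prop_rank3} gives $|Z|\leq s_5$ and $|Z|\cdot|Y^P|\leq s_0^2<2q^{10}\leq q^2n_3$. Hence $T\leq(n_3+q^7|Y^P|)|Z|\leq n_3(s_5+q^9)=n_3^2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem_heavy}
Let $P$ be a point, and let $k\leq l$ be the two numbers $|Y^P|$ and $|Z^P|$. Suppose that one of the following holds:
\[
 k=1\text{ and }l\leq s_1;\qquad k\leq s_{-3}\text{ and }l\leq s_0;\qquad k\leq s_{-2}\text{ and }l\leq s_{-1}.
\]
Then $\{Y,Z\}=\{B_1(G),B_2(G)\}$ for some generator $G$.
\end{lemma}
\begin{proof}
By symmetry, let $k=|Z^P|$ and $l=|Y^P|$. Call $x\in Y^P$ \emph{central} if $Z\subseteq B_2(x)$, and call $x'\in Z^P$ central if $Y\subseteq B_2(x')$. Let $f$ and $f'$ be the numbers of central elements of $Y^P$ and $Z^P$, respectively. By Lemma \ref{lem_proj}(b),
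\begin{align}
 |Y|\leq|Y_P|+q^6\left(l+(q-1)f\right),\qquad |Z|\leq|Z_P|+q^6\left(k+(q-1)f'\right).\label{eq_single}
\end{align}
By Lemma \ref{lem_coord}(c), a central element of $Y^P$ has distance at most $1$ from every element of $Z^P$. So $f\leq\min\{l,s_0\}$. Recall that two distinct balls of radius $1$ share at most $q^2+1$ generators. Hence $f\leq q^2+1$ if $k\geq2$, and $f\leq1$ if $k>q^2+1$. The same holds for $f'$ with $k$ and $l$ interchanged.

Suppose first that $Z^P=\{G\}$ and that $G$ is central. By maximality $B_1(G)\subseteq Z$, so $m=|Z_P|\geq s_0$. Proposition \ref{prop_rank3} gives $m\leq s_5$, $|Y_P|\leq s_5$, and $l\leq s_0^2/m$. Therefore
\[
 T\leq(m+q^7)\left(s_5+\frac{q^7s_0^2}{m}\right)=M_4+(m-s_0)\left(s_5-\frac{q^{14}s_0}{m}\right).
\]
The last factor is negative because $s_5^2<q^{14}s_0$. So $m=s_0$ and $|Z|\leq s_0+q^7=|B_1(G)|$. Thus $Z=B_1(G)$, and $Y=B_2(G)$ by maximality.

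From now on we may assume that $f'=0$ if $k=1$. By Proposition \ref{prop_rank3} we have $|Y_P|\leq s_5$, and $k>s_{-j-1}$ implies $|Y_P|\leq s_j$. The same holds for $l$ and $Z_P$. The six rows below cover all cases of the lemma. The last four columns contain upper bounds.

\begin{center}\small
\begin{tabular}{cllcccc}\toprule
 & $k$ & $l$ & $|Y_P|$ & $|Z_P|$ & $f$ & $f'$\\\midrule
1 & $k=1$ & $l\leq2q^2$ & $s_5$ & $s_5$ & $2q^2$ & $0$\\
2 & $k=1$ & $2q^2<l\leq s_1$ & $s_5$ & $s_1$ & $s_0$ & $0$\\
3 & $2\leq k\leq q^2+1$ & $k\leq l\leq q^2+1$ & $s_4$ & $s_4$ & $q^2+1$ & $q^2+1$\\
4 & $2\leq k\leq q^2+1$ & $q^2+1<l\leq s_{-1}$ & $s_4$ & $s_2$ & $q^2+1$ & $1$\\
5 & $q^2+1<k\leq2q^2$ & $k\leq l\leq s_{-1}$ & $s_2$ & $s_2$ & $1$ & $1$\\
6 & $2\leq k\leq q+1$ & $s_{-1}<l\leq s_0$ & $s_4$ & $s_0$ & $q^2+1$ & $1$\\\bottomrule
\end{tabular}
\end{center}

Substituting these into \eqref{eq_single} gives the following upper bounds.

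\begin{center}\small
\begin{tabular}{lcccccc}\toprule
 & 1 & 2 & 3 & 4 & 5 & 6\\\midrule
$|Y|$, $q=2$ & $1403$ & $7163$ & $827$ & $1851$ & $1499$ & $3259$\\
$|Z|$, $q=2$ & $443$ & $127$ & $827$ & $475$ & $667$ & $299$\\\midrule
$|Y|$, $q\geq3$ & $2.4q^9$ & $1.6q^{12}$ & $1.3q^9$ & $1.6q^{10}$ & $1.2q^{10}$ & $1.3q^{11}$\\
$|Z|$, $q\geq3$ & $1.3q^8$ & $1.5q^6$ & $1.3q^9$ & $1.5q^8$ & $2.4q^8$ & $2.2q^7$\\\bottomrule
\end{tabular}
\end{center}

In every case $T<10^6$ for $q=2$, and $T<3q^{18}$ for $q\geq3$. This contradicts $T\geq M_4$.
\end{proof}

Put $(h,\kappa)=(4410,520000)$ if $q=2$, and $(h,\kappa)=(2q^{11},1.5q^{18})$ if $q\geq3$.

\begin{lemma}\label{lem_pointwise}
Suppose that $\{Y,Z\}$ is not of the form $\{B_1(G),B_2(G)\}$. Then every point $P$ satisfies
\[
 \alpha(P)\left(\alpha(P)+\gamma(P)-h\right)\leq\kappa.
\]
\end{lemma}
\begin{proof}
Within this proof, write $\alpha=\alpha(P)$ and $\gamma=\gamma(P)$. We may assume that $\alpha>0$. By Lemma \ref{lem_nonempty} and Proposition \ref{prop_rank3} there are $i,j$ with
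\[
 |Y_P|\leq s_i,\quad|Z^P|\leq s_{-i},\quad|Z_P|\leq s_j,\quad|Y^P|\leq s_{-j}.
\]
So $\alpha\leq s_is_j$, $\gamma\leq s_{-i}s_{-j}$, and $\alpha\gamma\leq\tau_i\tau_j$.

Let $\scrL$ be the set of index pairs which, in one of their two orders, are componentwise at least one of $(5,-1)$, $(3,0)$, $(2,1)$. By Lemma \ref{lem_heavy}, $(i,j)\notin\scrL$. Therefore
\[
 \alpha\leq\max\{s_5s_{-2},\,s_4s_{-1},\,s_2s_0,\,s_1^2\}\leq\omega,
\]
where $\omega=3969$ for $q=2$ and $\omega=1.33q^{11}$ for $q\geq3$. As $\omega<h$, the claim holds whenever $\alpha+\gamma\leq h$ or $\alpha\gamma\leq\kappa$.

Suppose that $(-i,-j)\notin\scrL$. Then also $\gamma\leq\omega$, so $\alpha+\gamma\leq\omega+\alpha\gamma/\omega$. For $q\geq3$ this is at most $\omega+\tau_0^2/\omega<h$. For $q=2$ and $\max\{|i|,|j|\}\geq2$ it is at most $3969+728\cdot1849/3969<h$. For $q=2$ and $|i|,|j|\leq1$ we have $\alpha+\gamma\leq s_is_j+s_{-i}s_{-j}\leq63^2+21^2=h$.

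Suppose that $(-i,-j)\in\scrL$, and by symmetry that $i\leq j$. Then $i\leq-3$ or $(i,j)\in\{(-2,-2),(-2,-1)\}$. For $q\geq3$, the bounds \eqref{eq_tau} give $\tau_i\tau_j\leq\kappa$. For $q=2$, $i\leq-3$, and $j\neq0$ we have $\tau_i\tau_j\leq379\cdot1323<\kappa$. There remain, for $q=2$, the pairs
\[
 (i,j)=(-5,0),\ (-4,0),\ (-3,0),\ (-2,-2),\ (-2,-1).
\]
For these, $s_is_j(s_is_j+s_{-i}s_{-j}-h)$ equals $512990$, $319662$, $130032$, $251840$, $250488$, respectively. All of these are less than $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} for $d=4$]
Suppose that $\{Y,Z\}$ is not of the form $\{B_1(G),B_2(G)\}$. Since $\|\beta\|\leq\|\alpha\|$, Proposition \ref{prop_key} and Lemma \ref{lem_pointwise} give $ab/[4]\leq ha+\nu\kappa$. Equivalently,
\begin{align}
 \frac aT\left(\rho-\frac{[4]h}{T}\right)\leq\frac{[4]\nu\kappa}{T^2}.\label{eq_rank4}
\end{align}
By Lemma \ref{lem_rho}, $\rho\geq q^9/n_3\geq512/891>0.57$. By \eqref{eq_a}, $a/T\geq5-4\rho$.

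For $q=2$ we have $[4]=85$, $\nu=10965$, and $T\geq1005993$. So \eqref{eq_rank4} implies
\[
 (5-4\rho)(\rho-0.373)<0.48.
\]
For $q\geq3$ we have $[4]\leq\frac98q^6$, $\nu=[4](q^7+1)$, and $T>q^{19}$. So \eqref{eq_rank4} implies
\[
 (5-4\rho)(\rho-0.25)<0.64.
\]
Both left-hand sides are concave in $\rho$. Evaluating them at $\rho=0.57$ and $\rho=1$ shows that on $[0.57,1]$ they are at least $0.53$ and $0.75$, respectively. This is a contradiction.
\end{proof}

\subsection{The Polar Space $H(2d-1,q^2)$, $d\geq5$}

Put
\[
 \delta=\frac{q^{3d-2}M_{d-1}}{n_{d-1}^2},\qquad\varepsilon=q^{1-d}\delta.
\]

\begin{lemma}\label{lem_delta}
Let $d\geq5$. Then $\delta\leq5/8$ for $q=2$, and $\delta\leq q/(q+1)$ for $q\geq3$. In particular, $\varepsilon\leq5/128$.
\end{lemma}
\begin{proof}
For $d\geq6$ we have $\delta=q^{3d-2}/(q^{2d-3}+1)^2<q^{4-d}\leq1/4$. For $d=5$ and $q=2$ we have $\delta=2^{13}\cdot1005993/114939^2<0.624$.

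Let $d=5$ and $q\geq3$. The polynomial $M_4-q^{19}$ has degree $17$ and non-negative coefficients, and it is less than $q^{18}$ for $q=3$. Hence $M_4\leq q^{18}(q+1)$ for all $q\geq3$. Together with $n_4\geq q^{15}(q+1)$ this gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} for $d\geq5$]
Assume that the theorem holds in rank $d-1$. Let $(Y,Z)$ be a cross-intersecting EKR set with $T=|Y|\cdot|Z|\geq n_{d-1}^2$. By Lemma \ref{lem_proj}(a), every point $P$ satisfies
\begin{align}
 |Y_P|\cdot|Z^P|\leq M_{d-1},\qquad|Z_P|\cdot|Y^P|\leq M_{d-1}.\label{eq_ind}
\end{align}
Put $u=|Y_P|/|Y|$, $v=|Z_P|/|Z|$, and $t=\sqrt{uv}=\sqrt{\alpha(P)/T}$. Fibres have at most $q^{2d-1}$ elements, so \eqref{eq_ind} gives $u(1-v)\leq\varepsilon$ and $v(1-u)\leq\varepsilon$. Adding these and using $u+v\geq2t$, we obtain $t(1-t)\leq\varepsilon\leq5/128$. Thus $t\geq0.959$ or $t\leq0.041$.

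Suppose that $t\geq0.959$ for some point $P$. Then $\alpha(P)>0.9\,n_{d-1}^2$, so $|Y_P|$ and $|Z_P|$ both exceed $0.9\,n_{d-1}$. By \eqref{eq_third}, every generator of the quotient is disjoint from more than a third of its generators. Hence Lemma \ref{lem_proj}(a) forces $Y^P=Z^P=\emptyset$. As $T\geq n_{d-1}^2$, both $Y$ and $Z$ consist of all generators on $P$, as claimed.

Suppose now that $t\leq0.041$ for all points. Then $t\leq\varepsilon/0.959$, so $(1-t)^{-2}\leq1+2.2t\leq1+3\varepsilon$. Thus $\alpha(P)\leq\varepsilon^2(1+3\varepsilon)T$ for all $P$. Since $\beta\leq\alpha$, it follows that
\[
 \|\alpha\|\,\|\beta\|\leq\varepsilon^2(1+3\varepsilon)T\sqrt{ab}.
\]
By \eqref{eq_ind} we also have $\alpha(P)\gamma(P)\leq M_{d-1}^2\leq q^{2-4d}\varepsilon^2T^2$. Insert both estimates into Proposition \ref{prop_key} and divide by $ab$, which is at least $T^2$ by Lemma \ref{lem_rho}. We obtain
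\[
 1\leq[d]\,\varepsilon^2\left(1+3\varepsilon+\nu q^{2-4d}\right)<\frac{q^2\delta^2}{q^2-1}\left(1+\frac{q}{q^2-1}+3\varepsilon+q^{-9}\right).
\]
Now apply Lemma \ref{lem_delta}. For $q=2$ the right-hand side is less than $\frac43\cdot\frac{25}{64}\cdot1.79<1$. For $q\geq3$ we have $3\varepsilon+q^{-9}<4q^{-4}<1/(q^2-1)$, so the right-hand side is less than
\[
 \frac{q^2}{q^2-1}\cdot\frac{q^2}{(q+1)^2}\cdot\frac{q}{q-1}=\frac{q^5}{q^5+q^4-2q^3-2q^2+q+1}<1.
\]
This contradiction completes the proof.
\end{proof}

\section{Summary}

The table lists the cross-intersecting EKR sets of $H(2d-1,q^2)$ with the largest product $|Y|\cdot|Z|$. It is valid for all prime powers $q$. With the results of \cite{Ihringer}, these pairs are now known in every finite classical polar space. With \cite{PSV} and Corollary \ref{cor_ekr}, the same is true for the largest EKR sets of generators.

\begin{footnotesize}
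\begin{center}
\begin{tabular}{llll}\toprule
Polar Space & Maximum of $|Y|\cdot|Z|$ & All Extremal Pairs & Reference\\\midrule
$H(3,q^2)$ & $q^3+q+1$ & $\{G\}$ and $B_1(G)$ & \cite{Ihringer}\\
$H(5,q^2)$ & $(q^5+q^3+q+1)^2$ & $Y=Z=B_1(G)$ & Th.~\ref{thm_main}(a)\\
$H(7,q^2)$ & $M_4\approx q^{19}$ & $B_1(G)$ and $B_2(G)$ & Th.~\ref{thm_main}(b)\\
$H(2d-1,q^2)$, $d\geq5$ & $\prod_{i=1}^{d-1}(q^{2i-1}+1)^2$ & all generators on a point & Th.~\ref{thm_main}(c)\\\bottomrule
\end{tabular}
\end{center}
\end{footnotesize}

\end{document}
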